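\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\cA{{\cal A}}
\def\cK{{\cal K}}
\def\cN{{\cal N}}
\def\cV{{\cal V}}
\def\cW{{\cal W}}

\begin{document}

\title{\bf Janus Solutions with Extended Supersymmetry\\ in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We classify the Janus solutions of $SO(8)$ gauged $\cN=8$ supergravity that preserve at least two Poincar\'e supercharges of the same chirality. All seventy scalars are allowed and no internal symmetry is assumed. There are two classes. The first is a six-parameter family, which we obtain in closed form together with its exact domain of regularity. It contains the $SU(3)\times U(1)^2$-invariant Janus, previously known only numerically and perturbatively, and a new four-parameter family with $(2,2)$ supersymmetry. The second class has exactly $(0,2)$ supersymmetry and is governed by a single second order equation. It follows that every Janus solution with more than two Poincar\'e supercharges is explicit. We also prove the existence of a family of $(0,2)$ interfaces between the maximally supersymmetric vacuum and the $SU(3)\times U(1)$ vacuum.
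\end{abstract}

\tableofcontents

\section{Introduction}

Janus solutions \cite{BGH} are the holographic duals of conformal interfaces. For the ABJM theory \cite{ABJM} they can be constructed as $AdS_3$-sliced domain walls of $SO(8)$ gauged supergravity \cite{dWN}, and every such wall lifts to M-theory \cite{dWN2}. Bobev, Pilch and Warner \cite{BPW} studied three truncations to a single complex scalar. They found an analytic $SO(4)\times SO(4)$-invariant family with $(4,4)$ supersymmetry, which extends the solution of \cite{DEGK} (see also \cite{BDEK}). They also found numerical families with $SU(3)\times U(1)^2$ and $G_2$ symmetry, preserving $(0,2)$ and $(0,1)$ supersymmetry respectively.

Later work has also proceeded one truncation at a time. The $(0,2)$ solutions were uplifted in \cite{PTW} and constructed perturbatively in \cite{KK}. The $G_2$ interfaces were studied further in \cite{ACGRR}. Numerical solutions with one supercharge that pass close to the $SU(3)\times U(1)$ vacuum of \cite{Warner} were found in \cite{KM}. An analytic six-parameter family with $U(1)^4$ symmetry was given in \cite{ACG}, but it is generically not supersymmetric. Local conditions for supersymmetry in $\cN=2$ theories with Fayet-Iliopoulos gauging were analyzed in \cite{KZ}. To our knowledge, the $(4,4)$ family has remained the only supersymmetric Janus of the $SO(8)$ theory known in closed form, and there has been no classification in the full theory.

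In this paper a {\it Janus solution} is a smooth $AdS_3$-sliced wall, other than the vacuum, that approaches the $SO(8)$ vacuum at both ends. Suppose that it has two Poincar\'e supercharges of the same chirality. Our main result is that, up to $SO(8)$ and parity, it belongs to one of the following two classes.

\begin{itemize}
\item[(i)] {\it $U(1)^4$-invariant solutions.} These involve three complex scalars, $z_\alpha$, and are labeled by three complex constants, $c_\alpha$. With $h=\rho+i$,
\begin{equation}\label{sol}
ds^2=\sqrt Q\,ds^2_{AdS_3}+\frac{d\rho^2}{\sqrt Q}\,,\qquad
z_1=\frac{2(\bar h c_1+\bar c_2\bar c_3)}{|h|^2+|c_1|^2-|c_2|^2-|c_3|^2+\sqrt Q}\,,
\end{equation}
and cyclically for $z_2$ and $z_3$, where
\begin{equation}\label{Q}
Q=\Big(|h|^2-\sum_\alpha|c_\alpha|^2\Big)^2-4\sum_{\alpha<\beta}|c_\alpha c_\beta|^2-8\Re(\bar h\,c_1c_2c_3)\,.
\end{equation}
The solution is regular if and only if
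\begin{equation}\label{domain}
1+\sum_\alpha\Im(w_\alpha c_\alpha)>0\qquad\text{for all phases $w_\alpha$ with $w_1w_2w_3=1$}\,.
\end{equation}
The supersymmetry is $(4,4)$ if exactly one $c_\alpha$ is non-zero. It is $(2,2)$ if, up to permutation, $c_1=-\Im(c_2c_3)$ and $c_2c_3\neq0$. Otherwise it is $(0,2)$.

\item[(ii)] {\it $U(1)^3$-invariant solutions.} These involve one more pseudoscalar, $\chi$, dual to a superpotential mass. They are given by \eqref{sol} and \eqref{Q} with $h=\rho+i+\sigma/2$ and $c_\alpha=c^{(0)}_\alpha+\sigma/2$. Here $\sum_\alpha\Im c^{(0)}_\alpha=1$, and $\sigma(\rho)$ satisfies
\begin{equation}\label{sigmaeq}
\ddot\sigma=-\dot\sigma(1+\dot\sigma)\,\partial_\sigma\log Q\,,\qquad \dot\sigma=\sinh^2\chi>0\,.
\end{equation}
This class is not empty, and its supersymmetry is exactly $(0,2)$.
\end{itemize}

Among any three supercharges two have the same chirality. Hence every Janus solution with more than two Poincar\'e supercharges is one of the explicit $(2,2)$ or $(4,4)$ solutions in (i). We also use \eqref{sigmaeq} to prove that there is a one-parameter family of $(0,2)$ RG interfaces between the $SO(8)$ and $SU(3)\times U(1)$ vacua.

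Some of our tools have well-known antecedents. The linearization of the BPS equations is of the attractor type, used for domain walls in \cite{BCL}, and $Q$ is the quartic invariant familiar from STU black holes \cite{STU}. A constant of motion equal to a boundary mass was recently used to integrate a five-dimensional Janus model \cite{Gautason}. The mixing of real masses with the R-symmetry, and the constraint that a superpotential puts on it, are familiar from holography on $S^3$ \cite{FP,BMPR}. The step that makes a classification possible here is global: regularity forces four R-charges to be positive, and this eliminates almost all of the scalars.

In Section~\ref{sec:bps} we set up the BPS equations with all seventy scalars. In Section~\ref{sec:R} we prove the positivity of the R-charges and reduce the problem to two truncations, whose equations we linearize in Section~\ref{sec:solve}. Sections~\ref{sec:four} and \ref{sec:three} treat the two classes, and we conclude in Section~\ref{sec:concl}. The appendices contain some $E_{7}$ identities and a check of the field equations.

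\section{The BPS defects in the full $\cN=8$ theory}\label{sec:bps}

\subsection{The background and the supersymmetries}

We follow the conventions of \cite{BPW} with $\ell=1$ and $g=1/\sqrt2$. The metric is
\begin{equation}
ds^2=e^{2A(\mu)}\big[e^{2r}(-dt^2+dx^2)+dr^2\big]+d\mu^2\,,
\end{equation}
the vector fields vanish, and the scalars depend only on $\mu$. In the symmetric gauge the scalars form a four-form on $\mathbb R^8$ with $\overline\Phi=*\Phi$. We normalize it so that the 56-bein has
\begin{equation}
u_{ij}{}^{IJ}=\delta_{ij}^{IJ}+O(\Phi^2)\,,\qquad v_{ijIJ}=\tfrac12\Phi_{ijIJ}+O(\Phi^3)\,.
\end{equation}
The real and imaginary parts of $\Phi$ lie in the ${\bf35}_s$ and the ${\bf35}_c$. A Janus solution is smooth for all $\mu$ and has $\Phi\to0$ and $A'\to\pm1$ as $\mu\to\pm\infty$.

The fermion variations are \cite{dWN}
\begin{equation}
\delta\psi_\mu^i=2D_\mu\epsilon^i+A_1^{ij}\gamma_\mu\epsilon_j\,,\qquad
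\delta\chi^{ijk}=-\cA_\mu^{ijkl}\gamma^\mu\epsilon_l-\sqrt2\,A_{2\,l}{}^{ijk}\epsilon^l\,.
\end{equation}
A Poincar\'e supersymmetry is a Killing spinor independent of $t$ and $x$. We may take it to have definite two-dimensional chirality, $\gamma^0\gamma^1\epsilon^i=\kappa\epsilon^i$ with $\kappa=\pm1$. Together with the $\gamma_5$ projection this leaves one complex component for each $i$, and the $r$-dependence is fixed by $\delta\psi_r=0$ as in \cite{BPW}. There is thus no loss in writing
\begin{equation}
\epsilon^i=e^{r/2}\,\xi^i(\mu)\,\varepsilon_\kappa\,,\qquad
\gamma^3\varepsilon_\kappa=-\varepsilon_\kappa^*\,,\qquad \gamma^2\varepsilon_\kappa=-i\kappa\,\varepsilon_\kappa^*\,,
\end{equation}
with $\varepsilon_\kappa$ constant. In terms of $\lambda\equiv A'+i\kappa e^{-A}$, the remaining conditions are
\begin{equation}\label{KSE}
A_1^{ij}\bar\xi_j=\lambda\,\xi^i\,,\qquad D\xi^i=\tfrac12\lambda\,\xi^i\,,\qquad
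\cA^{ijkl}\bar\xi_l=\sqrt2\,A_{2\,l}{}^{ijk}\xi^l\,.
\end{equation}
Here $D$ is the $SU(8)$-covariant $\mu$-derivative and $\cA$ is the $\mu$-component of the scalar vielbein.

The solutions with $\kappa=+1$ and $\kappa=-1$ form real vector spaces, whose dimensions give the supersymmetry type $(N_L,N_R)$. Parity acts by complex conjugation and exchanges them. For two solutions with the same $\kappa$, the product $e^{-A}\,\bar\xi_1\!\cdot\xi_2$ is constant by the second equation. It is real by the first, because $A_1$ is symmetric.

By self-duality, the contraction of $\cA$ with one non-zero vector determines all of $\cA$. Hence, for a single $\xi$, \eqref{KSE} contains a regular first order system for $(A,\Phi,\xi)$.

\subsection{The behavior near the boundary}\label{sec:bdry}

Let $\eta=e^{-A}$ and let $n=e^{-A/2}\xi$ have unit norm. Near $\mu=\pm\infty$, \eqref{KSE} implies
\begin{equation}
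\cA^{ijkl}\bar n_l=\frac{\sqrt2}{\lambda}A_{2\,l}{}^{ijk}A_1^{lm}\bar n_m\,,\quad
Dn=\frac{i\kappa}{2}\eta\,n\,,\quad
\lambda=\pm\sqrt{|A_1\bar n|^2-\eta^2}+i\kappa\eta\,.
\end{equation}
Both $A_1^{ij}-\delta^{ij}$ and the composite connection are of second order in the scalars. The linear term of $A_2$ is proportional to $\overline\Phi$, with a coefficient that can be read off in the $SO(4)\times SO(4)$ sector. Therefore
\begin{equation}
\overline\Phi{}'=-\lambda^{-1}\overline\Phi+O(\Phi^2)\,,\quad n'=\tfrac{i\kappa}2\eta\,n+O(\Phi^2)\,,\quad A'=\pm1+O(\eta^2+\Phi^2)\,,
\end{equation}
with right-hand sides analytic in $(\Phi,n,\eta)$.

It follows that $\Phi$ and $\eta$ decay exponentially. The ratio $C=\Phi/\eta$ obeys $C'=O\big((\eta+|\Phi|)\,|C|\big)$, so it has a limit, and so does $n$. Moreover, $C'$ and $n'$ vanish at $\eta=0$ for all $C$ and $n$, while $\eta'=-A'\eta$. The equations for $dC/d\eta$ and $dn/d\eta$ are therefore regular at $\eta=0$. The first equation in \eqref{KSE} makes the limit of $n$ real at $+\infty$ and imaginary at $-\infty$. Thus
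\begin{equation}\label{asym}
\Phi=\eta\,C_\pm+O(\eta^2)\,,\qquad n=\sqrt{\pm1}\,\big(1\mp\tfrac{i\kappa}{2}\eta\big)\,e^\pm+O(\eta^2)\,,
\end{equation}
where $e^\pm\in\mathbb R^8$ are unit vectors.

We will use two consequences. First, the map $\xi\mapsto e^+$ embeds the supersymmetries of a given chirality in $\mathbb R^8$, and it commutes with the symmetries of the background. Second, by uniqueness for regular differential equations, {\it any element of $SO(8)$ that fixes $C_+$ and $e^+$ fixes $\Phi(\mu)$ and $\xi(\mu)$ for all $\mu$.}

\section{The R-symmetry of the interface}\label{sec:R}

From now on we assume that there are two supersymmetries with $\kappa=-1$. We normalize them so that $\bar\xi_a\!\cdot\xi_b=e^A\delta_{ab}$, $a,b=1,2$. We identify two-forms with $SO(8)$ generators and write $e_{IJ}=e_I\wedge e_J$ and $\langle X,Y\rangle=\sum_{I<J}X^{IJ}Y^{IJ}$.

\subsection{The constants of motion}

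Define two complex two-forms by
\begin{equation}
Y^{IJ}=2\,(u_{ij}{}^{IJ}+v_{ijIJ})\,\xi_1^i\xi_2^j\,,\qquad
F^{IJ}=2\,(u_{ij}{}^{IJ}-v_{ijIJ})\,\xi_1^i\xi_2^j\,.
\end{equation}
From \eqref{asym},
\begin{equation}\label{Yasym}
Y=(\pm e^A+i)\,e_1^\pm\wedge e_2^\pm\pm\beta_\pm+O(e^{-A})\,,\qquad \beta_\pm\equiv C_\pm(e_1^\pm,e_2^\pm,\cdot\,,\cdot)\,,
\end{equation}
and $F=Y+O(1)$. Note that $\beta_\pm$ has no legs along $e_1^\pm$ or $e_2^\pm$.

The commutator of two supersymmetry transformations contains a covariant translation, local Lorentz and $SU(8)$ transformations, and an $SO(8)$ gauge transformation \cite{dWN}. The parameters of the first and the last are proportional to
\begin{equation}
\bar\epsilon^{\,i}\gamma^\mu\tilde\epsilon_i+{\rm c.c.}\qquad\text{and}\qquad
(u_{ij}{}^{IJ}+v_{ijIJ})\,\bar\epsilon^{\,i}\tilde\epsilon^{\,j}+{\rm c.c.}
\end{equation}
Let $\epsilon$ be the Poincar\'e spinor built on $\xi_1$. Let $\tilde\epsilon$ be the superconformal spinor built on $\xi_2$, obtained by acting with an isometry of $AdS_3$. The translation vanishes because $\bar\xi_2\!\cdot\xi_1=0$. Two independent solutions of the $AdS_3$ Killing spinor equation have a constant, non-zero scalar bilinear. The gauge parameter is therefore $\Re(bY)$ for some constant $b\neq0$.

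Both supersymmetries are unbroken, so their commutator preserves the background. Invariance of the vanishing vector fields makes $\Re(bY)$ constant, and then \eqref{Yasym} forces $b$ to be imaginary. Invariance of the scalars says that this constant generator fixes $\Phi$. We conclude that
\begin{equation}\label{Lambda}
\Lambda\equiv\Im Y=e_1^\pm\wedge e_2^\pm\pm\Im\beta_\pm
\end{equation}
is independent of $\mu$ and generates a symmetry of the solution. It is the R-symmetry of the interface.

Since $\Lambda$ rotates $e_1^+$ and $e_2^+$ into each other, it does the same to $\xi_1$ and $\xi_2$. Hence it fixes $\xi_1\wedge\xi_2$, and therefore $Y$. Combining this with \eqref{Yasym} and \eqref{Lambda},
\begin{equation}\label{comm}
[\Lambda,\Re Y]=0\,,\qquad \langle\Lambda,\Re Y\rangle=\pm e^A+O(1)\quad\text{as }\mu\to\pm\infty\,.
\end{equation}

\subsection{Positivity of the R-charges}\label{sec:pos}

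Let $\widehat X$ denote twice the matrix of a generator $X$ in the ${\bf8}_s$. For $X=\nu_0e_{12}+\nu_1e_{34}+\nu_2e_{56}+\nu_3e_{78}$, its skew-eigenvalues are $\nu_0+\sum_\alpha s_{k\alpha}\nu_\alpha$, $k=0,\dots,3$, where
\begin{equation}
s_0=(+,+,+)\,,\quad s_1=(+,-,-)\,,\quad s_2=(-,+,-)\,,\quad s_3=(-,-,+)\,.
\end{equation}
Choose an oriented basis in which $e_a^+=e_a$ and $\Lambda$ has this form. Then $\nu_0=1$, and the skew-eigenvalues of $\widehat\Lambda$ are
\begin{equation}\label{mk}
m_k=1+\sum_\alpha s_{k\alpha}\nu_\alpha\,,\qquad \sum_km_k=4\,.
\end{equation}
The numbers $m_k/2$ are the R-charges of the four complex scalars on the M2-branes. We will now show that {\it every Janus solution has $m_k>0$ for all $k$.}

We need the following identities, derived in Appendix~\ref{app:A}. There is a complex function $f$ such that
\begin{equation}\label{quad}
\widehat Y\widehat F=-f\,{\bf1}\,,\qquad {\rm Pf}\,\widehat Y=f^2\,,\qquad \Re\langle\overline Y,F\rangle=e^{2A}\,.
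\end{equation}
By \eqref{comm}, at each $\mu$ a real rotation brings $\widehat Y$ to block diagonal form, with complex skew-eigenvalues $Y_k$. Wherever $f\neq0$, the skew-eigenvalues of $\widehat F$ are $f/Y_k$, and so
\begin{equation}\label{norm}
e^{2A}=\frac14\sum_k\Re\frac{f\,\overline Y_k}{Y_k}\leq|f|\,.
\end{equation}
The set on which $f\neq0$ is therefore closed as well as open. It contains all large $\mu$, where $f\sim e^{2A}$. Thus $f$ and the $Y_k$ never vanish.

The $Y_k$ can be labeled continuously, with constant imaginary parts. Indeed, each eigenspace of $\widehat\Lambda^2$ with non-zero eigenvalue carries a complex structure proportional to $\widehat\Lambda$. On it $\Re\widehat Y$ is anti-hermitian, and we order its eigenvalues. On the kernel of $\widehat\Lambda$ we use the ordered singular values of $\Re\widehat Y$. Finally, we choose the sign of each $Y_k$ so that $Y_k\sim+e^A$ as $\mu\to+\infty$. By \eqref{Yasym} we then have $\Im Y_k=m_k$, after a permutation, and $\prod_kY_k=f^2$ by continuity.

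Let $\theta_k(\mu)$ be the continuous argument of $Y_k$ with $\theta_k(+\infty)=0$. The argument of $f$ is $\Theta=\frac12\sum_k\theta_k$, and \eqref{norm} becomes
\begin{equation}
\frac{e^{2A}}{|f|}=\frac14\sum_k\cos(\Theta-2\theta_k)=\prod_{\alpha=1}^3\cos\varphi_\alpha\,,\qquad \varphi_\alpha\equiv\theta_0+\theta_\alpha-\Theta\,.
\end{equation}
The left-hand side is positive, so each $\varphi_\alpha$ stays in $(-\pi/2,\pi/2)$. It tends to one as $\mu\to-\infty$, so each $\varphi_\alpha$ returns to zero. Hence all four $\theta_k$ have the same limit as $\mu\to-\infty$.

In that limit the $Y_k$ therefore all behave as $+e^A$, or all as $-e^A$. Since $\langle\Lambda,\Re Y\rangle=\frac14\sum_k m_k\Re Y_k$, equations \eqref{comm} and \eqref{mk} select $-e^A$. So each $Y_k$ travels from one end of the line $\Im Y_k=m_k$ to the other without meeting the origin. This requires $m_k\neq0$ and gives $\theta_k(-\infty)=\pi\,{\rm sign}(m_k)$. All the $m_k$ thus have the same sign, and by \eqref{mk} they are positive.

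\subsection{The two truncations}\label{sec:trunc}

The weights of $\Lambda$ are $\pm m_k/2$ in the ${\bf8}_s$ and $\pm(m_k/2-1)$ in the ${\bf8}_c$. The scalars lie in the traceless symmetric squares of these representations, so their weights are
\begin{equation}
\tfrac12(m_k-m_l)\,,\qquad \pm\tfrac12(m_k+m_l)\,,\qquad \pm\tfrac12(m_k+m_l-4)\,.
\end{equation}
The first type corresponds to the thirty scalars that are neutral under $e_{12}$. By positivity, the second type never vanishes. The third vanishes only if $k=l$ and $m_k=2$. This can happen for at most one $k$, and using the Weyl group of $SO(6)$ we take it to be $k=0$. Since $C_+$ is fixed by $\Lambda$, it follows that
\begin{equation}\label{Cplus}
C_+=e_{12}\wedge\beta_++*(e_{12}\wedge\bar\beta_+)+i\Re\big(\gamma\,\overline E_1\wedge E_2\wedge E_3\wedge E_4\big)\,,
\end{equation}
where $E_j=e_{2j-1}+ie_{2j}$, and $\gamma=0$ unless $m_0=2$.

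Invariance of $\beta_+$ under $\Lambda=e_{12}+\Im\beta_+$ means that $\Re\beta_+$ and $\Im\beta_+$ commute. An $SO(6)$ rotation that fixes $\Lambda$ therefore makes $\beta_+$ a combination of $e_{34}$, $e_{56}$ and $e_{78}$. We can now apply the last statement of Section~\ref{sec:bdry}.

If $\gamma=0$, the boundary data are fixed by the maximal torus of $SO(6)$. Including $\Lambda$, the whole solution is $U(1)^4$-invariant. Its only scalars are $\Phi_{1234}$, $\Phi_{1256}$, $\Phi_{1278}$ and their duals. We describe these by coordinates $z_1,z_2,z_3$ in the unit disk.

If $\gamma\neq0$, the data are fixed by the rotations in that torus whose angles sum to zero. Including $\Lambda$, the solution is $U(1)^3$-invariant. The only additional scalar is the complex field along the last term of \eqref{Cplus}. It is charged under the fourth $U(1)$, whose Maxwell equation makes its phase constant. We rotate the phase away and are left with one real field, $\chi$.

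\section{Solving the BPS equations}\label{sec:solve}

\subsection{The first order system}

Both cases are contained in the truncation of \cite{BMP,BMPR}. It is also the subsector $z_4=\dots=z_7=i\tanh(\chi/2)$ of the $\cN=1$, $\mathbb Z_2^3$-invariant truncation of \cite{BFP}, up to the signs of the fields. The kinetic term of $\chi$ is $-(\partial\chi)^2$. In our conventions, and with $g$ absorbed,
\begin{equation}
\cK=-\sum_\alpha\log(1-|z_\alpha|^2)\,,\qquad \cV=\frac14\sum_kP_k\prod_\alpha(1+s_{k\alpha}z_\alpha)\,,
\end{equation}
where $P_0=1-S$, $P_1=P_2=P_3=1+S$ and $S\equiv\sinh^2\chi$. For $S=0$ one has $\cV=1+z_1z_2z_3$. The spin-$\frac12$ conditions take the same form as in \cite{BPW}:
\begin{equation}\label{BPSz}
z_\alpha'=-\lambda\,(1-|z_\alpha|^2)^2\,\overline{\cV^{-1}\nabla_\alpha\cV}\,,\qquad \chi'=-\lambda\,\overline{\cV^{-1}\partial_\chi\cV}\,.
\end{equation}

It is convenient to use the frame in which the composite connection vanishes. Write $z_\alpha=b_\alpha/a_\alpha$ with $|a_\alpha|^2-|b_\alpha|^2=1$ and $\bar a_\alpha a_\alpha'=\bar b_\alpha b_\alpha'$. For a triple of signs $s$, define
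\begin{equation}
y_\alpha^\pm=a_\alpha\pm b_\alpha\,,\qquad L_s=\prod_\alpha y_\alpha^{s_\alpha}\,,\qquad \cW=a_1a_2a_3\cV=\frac14\sum_kP_kL_{s_k}\,.
\end{equation}
Let $\cW_\alpha$ be obtained from $\cW$ by the substitution $y^\pm_\alpha\to\pm\bar y^\pm_\alpha$ for that one $\alpha$. Then
\begin{equation}
(y_\alpha^\pm)'=\pm a_\alpha^2z_\alpha'\,\bar y_\alpha^\pm\,,\qquad
\frac{\cW_\alpha}{\cW}=\frac{\bar a_\alpha}{a_\alpha}\,(1-|z_\alpha|^2)\,\frac{\nabla_\alpha\cV}{\cV}\,.
\end{equation}

In this frame $A_1^{11}=\overline\cW$ and $\xi_1=Z^{1/2}e_1$ with $|Z|=e^A$. The first two equations in \eqref{KSE} read $Z\cW=e^A\bar\lambda$ and $Z'=\lambda Z$. Introduce $d\rho=e^Ad\mu$ and denote $d/d\rho$ by a dot. The complete BPS system is then
\begin{equation}\label{sys}
\dot Z=\overline\cW\,,\qquad Z\,\dot y_\alpha^\pm=\mp\overline\cW_\alpha\,\bar y_\alpha^\pm\,,\qquad Z\,\dot\chi=-\partial_\chi\overline\cW\,,\qquad \Im(Z\cW)=1\,.
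\end{equation}
The second supersymmetry is automatic, because $U(1)^3$ rotates $e_1$ into $e_2$. The field equations follow from \eqref{sys}, as shown in Appendix~\ref{app:B}.

\subsection{The linear equations}

From \eqref{sys} one finds $\frac{d}{d\rho}(ZL_s)=\frac14\sum_kP_k\,T(s,s_k)$, where
\begin{equation}
T(s,\tilde s)=g_1g_2g_3-\sum_\alpha s_\alpha\tilde s_\alpha\,\bar g_\alpha\prod_{\beta\neq\alpha}g_\beta\,,\qquad g_\alpha=y_\alpha^{s_\alpha}\,\bar y_\alpha^{\tilde s_\alpha}\,.
\end{equation}
If $s_\alpha=\tilde s_\alpha$ then $g_\alpha$ is real, and otherwise $\Re g_\alpha=1$. Up to permutations there are four cases:
\begin{equation}
\begin{array}{ll}
\text{no signs differ:}& T=-2g_1g_2g_3\in\mathbb R\,,\\
\text{the first differs:}& T=(\bar g_1-g_1)\,g_2g_3\in i\mathbb R\,,\\
\text{the last two differ:}& T=g_1(\bar g_2g_3+g_2\bar g_3)\in\mathbb R\,,\\
\text{all three differ:}& \Re T=\tfrac12\prod_\alpha(g_\alpha+\bar g_\alpha)=4\,.
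\end{array}
\end{equation}
Two distinct triples $s_k$ differ in exactly two places. In the notation of Section~\ref{sec:R}, set
\begin{equation}
Y_k=ZL_{s_k}\,,\qquad F_k=ZL_{-s_k}\,,\qquad m_k=\Im Y_k\,,\qquad q_k=\Re F_k\,.
\end{equation}
We have shown that
\begin{equation}\label{lin}
\dot m_k=0\,,\qquad \dot q_k=P_k\,.
\end{equation}
Reality of $\dot\chi$ requires $S\,(m_1+m_2+m_3-m_0)=0$, and the last equation in \eqref{sys} then gives $\sum_km_k=4$. Thus $m_0=2$ whenever $S\neq0$, in agreement with Section~\ref{sec:trunc}. By \eqref{lin}, both constraints hold everywhere if they hold at one point.

\subsection{Recovering the fields}\label{sec:recover}

Define
\begin{equation}
h=Za_1a_2a_3-\overline{Zb_1b_2b_3}\,,\qquad c_1=Zb_1a_2a_3-\overline{Za_1b_2b_3}\,,
\end{equation}
and $c_2$, $c_3$ cyclically. Expanding $L_{\pm s_k}$ gives $q_k+im_k=h-\sum_\alpha s_{k\alpha}\bar c_\alpha$. Equation \eqref{lin} and the constraint $\sum_k m_k=4$ become
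\begin{equation}\label{hc}
\dot h=1+\tfrac12S\,,\qquad \dot c_\alpha=\tfrac12S\,,\qquad \Im h=1\,.
\end{equation}

The fields can be recovered from two identities and their cyclic images:
\begin{equation}\label{NB}
\begin{aligned}
N_1&\equiv|h|^2+|c_1|^2-|c_2|^2-|c_3|^2=e^{2A}\big(|a_1|^2+|b_1|^2\big)\,,\\
B_1&\equiv\bar hc_1+\bar c_2\bar c_3=e^{2A}\,\bar a_1b_1\,.
\end{aligned}
\end{equation}
To check them, note that the terms in $Z^2$ and $\bar Z^2$ cancel, and that the rest contains the factor $(|a_2|^2-|b_2|^2)(|a_3|^2-|b_3|^2)=1$. It follows that
\begin{equation}\label{inv}
e^{4A}=N_\alpha^2-4|B_\alpha|^2=Q\,,\qquad z_\alpha=\frac{2B_\alpha}{N_\alpha+\sqrt Q}\,,
\end{equation}
with $Q$ given by \eqref{Q}. This is \eqref{sol}.

The remaining variable, $M=Za_1a_2a_3$, is determined by $h=M-\overline{Mz_1z_2z_3}$. The map $(M,z_\alpha)\mapsto(h,c_\alpha)$ thus has a smooth inverse, and its image is open. By \eqref{inv} the image is also closed in the set $Q>0$. It is therefore the connected component of that set which contains the region $|c_\alpha|\ll|h|$. Every point of this component that satisfies the constraints provides initial data for \eqref{sys}, and $A$ and the $z_\alpha$ remain regular as long as $Q>0$.

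\section{The $U(1)^4$-invariant Janus}\label{sec:four}

\subsection{The regular solutions}

For $S=0$, equation \eqref{hc} shows that the $c_\alpha$ are constant and that $h=\rho+i$ after a shift of $\rho$. For arbitrary $c_\alpha$ this gives a solution at large $\rho$, with
\begin{equation}\label{large}
e^A=|\rho|+O(\rho^{-1})\,,\qquad z_\alpha=\frac{c_\alpha}{\rho}+O(\rho^{-2})\,.
\end{equation}
It extends to a Janus solution precisely when $Q>0$ for all real $\rho$. We now show that this is equivalent to \eqref{domain}.

Let $w_\alpha$ be phases with $w_1w_2w_3=1$. The polynomial $Q$ is invariant under $c_\alpha\to w_\alpha c_\alpha$. If the solution is regular, then so is the rotated one. The latter has $\nu_\alpha=\Im(w_\alpha c_\alpha)$, and its inequality $m_0>0$ is \eqref{domain}.

Conversely, suppose that \eqref{domain} holds, and let $\delta>0$ be the minimum of its left-hand side. Wherever the solution is defined,
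\begin{equation}
\delta\leq1+\sum_\alpha\Im(w_\alpha c_\alpha)=\Im\Big[Z\prod_\alpha(a_\alpha+w_\alpha b_\alpha)\Big]\,.
\end{equation}
Write $|b_\alpha|=\sinh r_\alpha$ and suppose that $r_3$ is the smallest of the three. Choose $w_1$ and $w_2$ so that $|a_\alpha+w_\alpha b_\alpha|=e^{-r_\alpha}$ for $\alpha=1,2$. The third factor has modulus at most $e^{r_3}$, so
\begin{equation}
\delta\leq e^{A-r_1-r_2+r_3}\leq e^A\,.
\end{equation}
Hence $Q\geq\delta^4$, and the solution never reaches a zero of $Q$.

The regular solutions thus form a convex domain in $\mathbb C^3$. Averaging \eqref{domain} over $(w_2,w_3)\to(-w_2,-w_3)$ shows that $|c_1|<1$ in this domain, and likewise for $c_2$ and $c_3$.

\subsection{The supersymmetries}

The supersymmetries of either chirality form a $U(1)^4$-invariant subspace of $\mathbb R^8$. This is a sum of some of the planes $(12)$, $(34)$, $(56)$ and $(78)$, so it suffices to test each plane. By parity, the solutions in which $(12)$ has chirality $\kappa$ are given by \eqref{sol} with $h=\rho-i\kappa$. Comparing the $B_\alpha$, this plane carries both chiralities only in the vacuum.

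The $SO(8)$ permutation $(12)\leftrightarrow(34)$, $(56)\leftrightarrow(78)$ maps $(z_1,z_2,z_3)$ to $(z_1,\bar z_2,\bar z_3)$. So $(34)$ is supersymmetric with chirality $\kappa$ exactly when this image belongs to the family with $h=\rho-i\kappa$. By \eqref{large}, the image must have the same $\rho$ and the constants $(c_1,\bar c_2,\bar c_3)$. The $N_\alpha$ then agree automatically. Comparing the $B_\alpha$ gives the necessary and sufficient conditions
\begin{equation}
(\kappa+1)c_1=-2\Im(c_2c_3)\,,\quad (\kappa-1)\bar c_2=2c_3\Im c_1\,,\quad (\kappa-1)\bar c_3=2c_2\Im c_1\,.
\end{equation}
Since $|c_1|<1$, these reduce to
\begin{equation}\label{enh}
\kappa=-1:\quad c_2=c_3=0\,,\qquad\qquad \kappa=+1:\quad c_1=-\Im(c_2c_3)\,.
\end{equation}
The other two planes give the cyclic images.

If two of the conditions with $\kappa=+1$ hold, then, say, $|c_1|\leq|c_2c_3|$ and $|c_2|\leq|c_1c_3|$, which forces $c_1=c_2=0$. Thus a solution with exactly one non-zero $c_\alpha$ has $(4,4)$ supersymmetry. Any other has $(2,2)$ if one of the $\kappa=+1$ conditions holds, and $(0,2)$ if none does. This completes the proof of (i).

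\subsection{Special cases and holographic interpretation}

For $c_2=c_3=0$ we obtain $z_1=c_1/(\rho+i)$ and $e^A=\sqrt{1-|c_1|^2}\cosh\mu$. This is the $SO(4)\times SO(4)$ solution of \cite{BPW}, whose parameter $a$ is $|c_1|$.

On the $(2,2)$ locus, $c_1=-\Im(c_2c_3)$, the function $B_1$ is real and $Q$ factorizes:
\begin{equation}
Q=\big[(\rho+c_1)^2+1-|c_2-\bar c_3|^2\big]\big[(\rho-c_1)^2+1-|c_2+\bar c_3|^2\big]\,.
\end{equation}
The regular solutions on this locus form the product of two disks, $|c_2\pm\bar c_3|<1$.

Setting $c_\alpha=c$ gives the $SU(3)\times U(1)^2$-invariant Janus of \cite{BPW,PTW}:
\begin{equation}
\begin{aligned}
e^{4A}&=(\rho^2+1-3|c|^2)^2-12|c|^4-8\Re\big[(\rho-i)c^3\big]\,,\\
z&=\frac{2\big[(\rho-i)c+\bar c^{\,2}\big]}{\rho^2+1-|c|^2+e^{2A}}\,.
\end{aligned}
\end{equation}
Here \eqref{domain} involves only $w_1+w_2+w_3$. The real part of this sum is $\frac12(|1+w_1+\bar w_2|^2-3)\geq-\frac32$. By $\mathbb Z_3$ symmetry, the convex hull of its values is the triangle with vertices $3e^{2\pi ij/3}$. The regular solutions therefore fill the equilateral triangle
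\begin{equation}
\Im\big(e^{2\pi ij/3}\,c\big)>-\tfrac13\,,\qquad j=0,1,2\,.
\end{equation}
As a check, take $c=i\nu$ with $-\frac13<\nu<0$. The minimum of $A$ is at $\rho=0$, where $Q=(1+3\nu)(1-\nu)^3$, and $z(0)$ covers all of $(-1,0)$. This agrees with the numerical observation in \cite{PTW} that turning points on the negative real axis always give regular solutions.

With the dictionary of \cite{BPW}, \eqref{large} describes fermion masses proportional to $\Im c_\alpha/x_\perp$ and vevs of boson bilinears proportional to $\Re c_\alpha/x_\perp$. Here $x_\perp$ is the signed distance from the interface. The same constants appear on both sides. This explains why the phase of $z$ changes by exactly $\pi$ in the numerical $SU(3)\times U(1)^2$ solutions of \cite{BPW}.

\section{The $U(1)^3$-invariant Janus}\label{sec:three}

\subsection{Reduction to a single equation}

Now let $S\neq0$. Then $m_0=2$, that is, $\sum_\alpha\Im c_\alpha=1$. Define $\sigma$ by $\dot\sigma=S$. Equation \eqref{hc} integrates to the expressions for $h$ and $c_\alpha$ given in (ii), and $\partial_\sigma=\partial_{q_1}+\partial_{q_2}+\partial_{q_3}-\partial_{q_0}$.

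It remains to rewrite the equation for $\chi$. From the definitions, $Y_kF_k=f$ is independent of $k$ and $\prod_kY_k=f^2$. Hence $\sum_k(F_k\,dY_k-Y_k\,dF_k)=0$. With $x_k=\Re Y_k$, the real part of this identity at fixed $m_k$ is
\begin{equation}
\sum_k\big(q_k\,dx_k+m_k\,d\Im F_k\big)=\sum_kx_k\,dq_k\,.
\end{equation}
Differentiating $4e^{2A}=\sum_k(x_kq_k+m_k\Im F_k)$ then gives $x_k=2\,\partial e^{2A}/\partial q_k$. Therefore
\begin{equation}
e^{2A}\dot\chi=-\tfrac14\sinh2\chi\,(x_1+x_2+x_3-x_0)=-\tfrac12\sinh2\chi\;\partial_\sigma e^{2A}\,.
\end{equation}
Multiplying by $e^{-2A}\sinh2\chi$ yields $\dot S=-S(1+S)\,\partial_\sigma\log Q$, which is \eqref{sigmaeq}. In particular, $S$ never vanishes. Conversely, by Section~\ref{sec:recover} and uniqueness, a solution of \eqref{sigmaeq} gives a BPS solution if it has $Q>0$ throughout and reaches the region $|c_\alpha|\ll|h|$.

\subsection{The supersymmetries}

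The four coordinate planes are inequivalent representations of $U(1)^3$, so the supersymmetries again come in planes. The plane $(12)$ cannot also carry $\kappa=+1$. If it did, both $e_{12}+\Im\beta_+$ and $e_{12}-\Im\beta_+$ would be symmetries, whereas $\gamma$ is charged under $e_{12}$.

To exclude the other planes we compare the two ends. In a Janus solution $S=O(e^{-2A})$, so the $c_\alpha$ have finite limits $c_\alpha^\pm$, and $e^Az_\alpha\to\pm c_\alpha^\pm$. By \eqref{hc},
\begin{equation}\label{jump}
\Re(C_++C_-)=\frac14\Big(\int S\,d\rho\Big)\,J\wedge J\neq0\,,\qquad J=e_{12}+e_{34}+e_{56}+e_{78}\,.
\end{equation}
This four-form orients the four planes, up to an overall reversal. So does the last term in \eqref{Cplus}. Up to such a reversal the two sets of orientations differ in exactly one plane, namely the supersymmetric one.

Suppose that another coordinate plane were supersymmetric, with either chirality. The analysis of Section~\ref{sec:trunc} would apply to it with the same four planes, and again with $\gamma\neq0$. The same two four-forms would then single out that plane instead of $(12)$, which is impossible. The supersymmetry is therefore exactly $(0,2)$.

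\subsection{Janus solutions and RG interfaces}

To establish existence we specialize to $SU(3)$ symmetry, so that $c_\alpha=c$ with $\Im c=\frac13$. Define $\tau$, $U$ and $R$ by
\begin{equation}
q_\alpha=\Re(h+c)=\tau\,,\qquad q_0=\Re(h-3c)=\tfrac13\tau+U\,,\qquad R=\tau^2+\tfrac43\,.
\end{equation}
From \eqref{NB} one finds $N+2\Re B=R$, $N-2\Re B=q_0\tau+\frac49$ and $2\Im B=U$. Hence
\begin{equation}
Q=\tfrac13R^2+\tau RU-U^2\,,\qquad \partial_\sigma Q=3RU\,.
\end{equation}
Since $\dot\tau=1+S$, we can use $\tau$ as the radial coordinate. Then $\frac13+U_\tau=(1-S)/(1+S)$, and \eqref{sigmaeq} becomes
\begin{equation}\label{Ueq}
U_{\tau\tau}=\frac{3R}{2Q}\,\Big(\frac23-U_\tau\Big)\Big(\frac43+U_\tau\Big)\,U\,.
\end{equation}
Straight lines of slope $\frac23$ or $-\frac43$ are solutions. The physical range $-\frac43<U_\tau<\frac23$ is therefore preserved, and within it $U_{\tau\tau}$ has the sign of $U$.

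The solution $U=0$ has $S=\frac12$, $z_\alpha=2-\sqrt3$ and $|A'|\to3^{3/4}/2$. It is the $SU(3)\times U(1)$ vacuum of \cite{Warner}.

For $U\geq0$, the condition $Q>0$ reads $U<U_+(\tau)\equiv\frac12R\,(\tau+\sqrt R)$. The minimum of $U_+$ is at $\tau=-\frac23$, and
\begin{equation}\label{barrier}
U_+\geq\tfrac{16}{27}\quad\text{for all }\tau\,,\qquad\qquad U_+>\tfrac{16}{27}+\tfrac23\tau\quad\text{for }\tau\geq0\,.
\end{equation}

Consider first the evolution towards positive $\tau$, with $0\leq U(0)<\frac{16}{27}$ and $0<U_\tau(0)<\frac23$. The solution is positive and convex, and its slope stays below $\frac23$. By \eqref{barrier} it has $Q>0$ and exists for all $\tau>0$. Its slope must tend to $\frac23$, since otherwise \eqref{Ueq} would give $U_{\tau\tau}\sim{\rm const}/\tau$, which is not integrable. Thus $S\to0$, $c/h\to0$, $z_\alpha\to0$ and $e^A\sim\tau$. The solution approaches the $SO(8)$ vacuum, with $\mu\to+\infty$.

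If $U(0)=0$, the solution is odd in $\tau$ and behaves in the same way at $-\infty$. Every initial slope in $(0,\frac23)$ therefore gives a Janus solution. This completes the proof of (ii).

Now fix $U(0)\in(0,\frac{16}{27})$ and evolve towards negative $\tau$, with an initial slope in $[0,\frac23]$. As long as $U$ and $U_\tau$ are non-negative we have $U\leq U(0)$, so that $Q>0$ and the solution continues. It can leave this quadrant in two ways. Either $U_\tau$ vanishes while $U>0$, or $U$ vanishes while $U_\tau>0$. Both cannot vanish together, by uniqueness.

Each kind of exit is transversal, so the corresponding sets of initial slopes are open and disjoint. The first contains $0$ and the second contains $\frac23$. Since the interval is connected, some slope in $(0,\frac23)$ belongs to neither. For that slope $U$ is bounded, monotone and convex on $\tau<0$, and so $U_\tau\to0$ as $\tau\to-\infty$. Then $S\to\frac12$, $z_\alpha\to2-\sqrt3$ and $e^A\sim3^{-1/4}|\tau|$, with $\mu\to-\infty$.

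We have shown that {\it for every $U(0)\in(0,\frac{16}{27})$ there is a smooth $(0,2)$ domain wall with the $SU(3)\times U(1)$ vacuum at one end and the $SO(8)$ vacuum at the other.} Along the whole family $m_k/2=(1,\frac13,\frac13,\frac13)$. The real masses on the ABJM side are thus fixed so that the R-symmetry of the interface is that of the infrared fixed point.

\section{Conclusions}\label{sec:concl}

Two supercharges of the same chirality give an $AdS_3$-sliced wall a conserved $SO(8)$ generator. If the wall is regular and returns to the $SO(8)$ vacuum, the associated R-charges are positive. This reduces the seventy scalars to at most seven, and the BPS equations to linear equations plus at most one non-linear equation. In particular, Janus solutions with $(1,2)$, $(0,3)$, $(0,4)$ or $(3,3)$ supersymmetry do not exist in this theory.

Several questions remain. Our argument says nothing about solutions with $(0,1)$ or $(1,1)$ supersymmetry, such as the $G_2$ interfaces of \cite{BPW,ACGRR}. We have not integrated \eqref{sigmaeq} in closed form or found its full domain of regular initial data, and we have not classified RG interfaces. The classification also concerns only the four-dimensional theory, and not interfaces that excite higher Kaluza-Klein modes. Finally, it would be interesting to construct the uplift of the $(2,2)$ solutions and to derive the bound \eqref{domain} in the field theory.

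\appendix

\section{Quadratic identities}\label{app:A}

Here we derive \eqref{quad}. Its last equation follows by contracting the vielbein identity
\begin{equation}
u_{ij}{}^{IJ}u^{kl}{}_{IJ}-v_{ijIJ}v^{klIJ}=\delta_{ij}^{kl}
\end{equation}
with $\xi_1\wedge\xi_2$ and its conjugate, and using $|\xi_1\wedge\xi_2|^2=e^{2A}$.

For the other two, regard $(Y,F)$ as a vector in the complexified $\bf56$. It is obtained from $(e_{12},e_{12})$ by a rescaling, an $SU(8)$ rotation and the action of the 56-bein. It therefore lies on the cone of highest weight vectors of $E_7(\mathbb C)$. This is an irreducible variety of dimension $28$.

The generators of $SO(8)$ and the real self-dual four-forms generate $SL(8,\mathbb R)$, under which $Y$ and $F$ transform in the $\bf28$ and its dual. The group $\mathbb C^*\times SL(8,\mathbb C)$ thus acts on the cone by
\begin{equation}
\widehat Y\to\zeta\,G\,\widehat Y\,G^T\,,\qquad \widehat F\to\zeta\,G^{-T}\,\widehat F\,G^{-1}\,.
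\end{equation}
The matrix $\widehat e_{12}$ is a complex structure, and we orient the ${\bf8}_s$ so that its Pfaffian is one. Up to a finite group, the stabilizer of $(e_{12},e_{12})$ is $Sp(8,\mathbb C)$. Its orbit has dimension $64-36=28$ and is therefore dense in the cone. On this orbit $\widehat Y\widehat F=-\zeta^2\,{\bf1}$ and ${\rm Pf}\,\widehat Y=\zeta^4$. With $f=-\frac18{\rm Tr}\,\widehat Y\widehat F$, the first two equations in \eqref{quad} are polynomial identities, and so they hold on the whole cone.

\section{The field equations}\label{app:B}

We work in the $\mathbb Z_2^3$-invariant truncation of \cite{BFP}, which contains no vector fields. In this appendix $\alpha$ runs over its seven disks. The superpotential is of degree one in each $z_\alpha$, so $\cW$, $\cW_\alpha$ and $\cW_{\alpha\beta}$, $\alpha\neq\beta$, can be defined by the substitutions of Section~\ref{sec:solve}. The potential is $V=\sum_\alpha|\cW_\alpha|^2-3|\cW|^2$.

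In terms of $p_\alpha=a_\alpha^2z_\alpha'$, the scalar BPS equations are $p_\alpha=-e^{-A}\bar Z\,\overline\cW_\alpha$. We differentiate them using $Z'=\lambda Z$, $Z\cW=e^A\bar\lambda$ and $\cW_\alpha'=\bar p_\alpha\cW+\sum_{\beta\neq\alpha}p_\beta\cW_{\alpha\beta}$. The result is
\begin{equation}
p_\alpha'+3A'p_\alpha=\sum_{\beta\neq\alpha}\cW_\beta\,\overline\cW_{\alpha\beta}-2\,\cW\,\overline\cW_\alpha\,.
\end{equation}
The right-hand side is the antiholomorphic gradient of $V$ in this frame, so these are the scalar field equations. In addition, $|\lambda|=|\cW|$ gives $3(A'^2+e^{-2A})=\sum_\alpha|p_\alpha|^2-V$. Differentiating $Z\cW=e^A\bar\lambda$ gives $A''=e^{-2A}-\sum_\alpha|p_\alpha|^2$. These are the two Einstein equations.

\end{document}
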